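\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pt}{\partial_t}
\newcommand{\pa}{\partial^\alpha}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\cP}{\mathcal P}
\newcommand{\Pp}{\mathcal P^{\perp}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A short proof of the stability of equilibria, uniformly in the viscosity, for the Navier-Stokes-Poisson system}
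\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Rousset and Sun on the stability, uniformly in the viscosity $\ep$, of the constant equilibrium of the three dimensional Navier-Stokes-Poisson system. We compare the solution with that of the Euler-Poisson system with the same diffusion $\ep\Delta$ in both equations. The propagator of this system is the heat semigroup times the Klein-Gordon group, so one inviscid normal form suffices and no frequency cut-off is needed. The viscous error of the normal form is controlled by the energy dissipation. The proof also improves the time decay, and removes the negative Sobolev assumption on the data.
\end{abstract}

\maketitle

\section{Introduction}

The electrons of a viscous plasma, moving in a fixed uniform background of ions, are modelled by the Navier-Stokes-Poisson system
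\begin{equation}\label{NSP}
\left\{\begin{aligned}
&\pt\rho+\div(\rho u)=0,\\
&\pt(\rho u)+\div(\rho u\otimes u)-\ep\cL u+\na p(\rho)-\rho\na\phi=0,\\
&\Delta\phi=\rho-1,\\
&(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{aligned}\right.
\end{equation}
Here $x\in\mathbb R^3$, $\rho$ is the density, $u$ the velocity, $\na\phi$ the electric field, and $\ep\in(0,1]$ the inverse Reynolds number. As in \cite{RS}, we take $\cL=\Delta+\na\div$ and $p(\rho)=\rho^2/2$. The data may depend on $\ep$.

For fixed $\ep$, the stability of the equilibrium $(\rho,u)=(1,0)$ follows from parabolic methods going back to Matsumura and Nishida \cite{MN}; see \cite{LMZ,Wang}. These methods require perturbations that are small compared with $\ep$. For $\ep=0$, Guo \cite{Guo} obtained global solutions for small irrotational perturbations by combining Klein-Gordon dispersion with Shatah's normal form \cite{Shatah}; see also \cite{GMP}.

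Rousset and Sun \cite{RS} joined the two theories: only the divergence free part of $u_0$ has to be small compared with $\ep$. They split the solution into an irrotational flow and a remainder of size $\ep$. The linearized equations of their irrotational flow have the eigenvalues $-\ep|\xi|^2\pm i\sqrt{1+|\xi|^2-\ep^2|\xi|^4}$. This leads them to cut frequencies at $|\xi|\sim\ep^{-1/2}$, to prove dispersive and bilinear estimates for an $\ep$-dependent phase, and to apply the normal form twice. The later works on the two dimensional problem \cite{Sun} and on Riesz interactions \cite{SXZ} keep this splitting, the cut-off and the $\ep$-dependent phase. In \cite{Sun}, the second normal form is avoided by making the phase complex. Our purpose is to prove the theorem without any of this uniform spectral analysis.

Let $\Pp=\na\Delta^{-1}\div$, let $\cP=\mathrm{Id}-\Pp$, and set $\na\phi_0=\na\Delta^{-1}(\rho_0-1)$.

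\begin{thm}\label{main}
Let $1<\gamma<\frac32$. There are $\delta_0,C>0$, depending only on $\gamma$, with the following property. Let $\ep\in(0,1]$ and $0<\delta\le\delta_0$, and assume that
\begin{gather}
\|(\rho_0-1,\na\phi_0,\Pp u_0)\|_{W^{8,1}}+\|(\rho_0-1,\na\phi_0,\Pp u_0)\|_{H^{12}}\le\delta,\label{H1}\\
\|\cP u_0\|_{H^3}\le\delta\ep.\label{H2}
\end{gather}
Then \eqref{NSP} has a unique global solution with $(\rho-1,\na\phi,u)\in C([0,\infty),H^3)$, and
\begin{equation}\label{maindecay}
\|(\rho-1,\na\phi,u)(t)\|_{W^{1,\infty}}\le C\Big(\ep(1+\ep t)^{-\frac14}+(1+t)^{-\gamma}\Big),\qquad t\ge0.
\end{equation}
\end{thm}

\begin{rmk}
This contains the main result, Theorem 1.1, of \cite{RS}. The smallness conditions there are \eqref{H2} and \eqref{H1} with $W^{\sigma+3,1}$ and $H^N$, where $\sigma\ge5$ and $N\ge\sigma+7$. They therefore imply ours. Under the further assumption that $\cP u_0$ is bounded in $\dot H^{-s}$ for some $0<s<\frac12$, the decay rate obtained there is
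\[
\min\{\ep,(1+t)^{-\frac{s}{2+s}}\}+(1+t)^{-(\frac{11}8+)}.
\]
This follows from \eqref{maindecay} with, say, $\gamma=\frac75$, because $\ep(1+\ep t)^{-1/4}\le\min\{\ep,(1+t)^{-1/4}\}$ and $\frac s{2+s}<\frac15$. The $\dot H^{-s}$ assumption is not needed. We do not consider the ion system, which is also studied in \cite{RS}.
\end{rmk}

We keep from \cite{RS} the idea of splitting the solution, but we use a different irrotational flow. Let $U=(a,E,w)$ solve the Euler-Poisson system with artificial viscosity
\begin{equation}\label{AV}
\left\{\begin{aligned}
&\pt a+\div((1+a)w)=\ep\Delta a,\\
&\pt w+w\cdot\na w+\na a-E=\ep\Delta w,\\
&\div E=a,\qquad \cP E=\cP w=0,\\
&U|_{t=0}=(\rho_0-1,\na\phi_0,\Pp u_0).
\end{aligned}\right.
\end{equation}
All that we need to know about its decay is carried by the function
\begin{equation}\label{defm}
m(t)=\|U(t)\|_{W^{5,\infty}}+\ep\|\na U(t)\|_{H^{11}}^2 .
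\end{equation}

\begin{thm}\label{thmAV}
Assume \eqref{H1} with $\delta$ small enough, depending only on $\gamma$. Then \eqref{AV} has a solution $U\in C([0,\infty),H^{12})$ and, uniformly in $\ep\in(0,1]$,
\[
\sup_{t\ge0}\|U(t)\|_{H^{12}}+\int_0^\infty m\dd t\lesssim\delta,\qquad
m(t)\lesssim\delta\,\omega(t),\qquad\text{where }\ \omega(t)=\frac1{(1+t)^{\gamma}}+\frac{\ep}{1+\ep t}.
\]
\end{thm}

Let us explain why this is easy. With $\Lambda=\sqrt{1-\Delta}$, system \eqref{AV} takes the form
\[
(\pt+i\Lambda-\ep\Delta)Z=\text{quadratic terms}.
\]
The heat semigroup is a contraction on $L^p$, so the usual Klein-Gordon estimate applies. If $B$ is the \emph{inviscid} normal form, the viscosity creates a single new term, since
\[
\ep\Delta B(f,g)-B(\ep\Delta f,g)-B(f,\ep\Delta g)=2\ep\sum_jB(\partial_jf,\partial_jg).
\]
This term is bounded by the energy dissipation $\ep\|\na Z\|_{H^{11}}^2$, whose time integral is bounded uniformly in $\ep$. We therefore run the bootstrap in $L^1$ in time, and deduce the pointwise decay afterwards. The Leibniz rule is also used in \cite{RS}, but with pointwise decay estimates for each factor.

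To return to \eqref{NSP}, we correct the velocity and write
\begin{equation}\label{split}
\bar u=w-\ep\na a,\qquad(\rho,\na\phi,u)=(1+a,E,\bar u)+(n,\na\psi,v).
\end{equation}
The triple $(1+a,E,\bar u)$ solves \eqref{NSP} up to terms of the form $\ep\times(\text{quadratic})$ and one linear term, $\ep^2\na\Delta a$. The former are $O(\ep)$ in $L^1_tH^3$. The latter is not, but it is controlled by the two dissipations:
\[
\ep^2\Big|\int v\cdot\na\Delta a\dd x\Big|\le\frac\ep2\|\div v\|_{L^2}^2+\frac{\ep^2}2\cdot\ep\|\Delta a\|_{L^2}^2 .
\]
Energy estimates then give the following result.

\begin{thm}\label{thmR}
Assume \eqref{H1} and \eqref{H2} with $\delta$ small enough, depending only on $\gamma$. Then the solution of \eqref{NSP} is global, and the remainder $R=(n,\na\psi,v)$ satisfies, uniformly in $\ep\in(0,1]$,
\[
\|R(t)\|_{H^3}\lesssim\sqrt\delta\,\ep,\qquad\|\na R(t)\|_{H^2}\lesssim\sqrt\delta\,\ep(1+\ep t)^{-\frac14}.
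\]
\end{thm}

Theorem \ref{main} follows at once from Theorems \ref{thmAV} and \ref{thmR}, since $\|(a,E,\bar u)\|_{W^{1,\infty}}\lesssim m$ and $\|R\|_{W^{1,\infty}}\lesssim\|\na R\|_{H^2}$. Uniqueness is part of Lemma \ref{local}.

Several ingredients come from earlier work. Comparison with an artificial viscosity system was used by Hoff and Zumbrun \cite{HZ} for the large time behavior of the compressible Navier-Stokes equations. The correction in \eqref{split} is a linearized form of the effective velocity of the two-velocity formulations, see \cite{BDZ}. The normal form and the polynomial $\Pi$ in Lemma \ref{phase} go back to \cite{Shatah}, and we estimate the normal form through an integrable kernel as in \cite{RS}. The cross term in the energy of the remainder, and the use of energies without their lowest order part, follow \cite{MN,Wang,RS}.

Apart from standard inequalities, we use only two results without proof: the Klein-Gordon dispersive estimate and local existence at fixed $\ep$.

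\medskip
\noindent\textbf{Organization of the paper.} Section \ref{secnot} fixes the notation, and Section \ref{secprel} collects the linear and bilinear estimates. Theorems \ref{thmAV} and \ref{thmR} are proved in Sections \ref{secAV} and \ref{secR}. The appendix recalls some classical facts and proves the bilinear estimate.

\section{Some notations}\label{secnot}

\begin{itemize}
\item We fix $\gamma\in(1,\frac32)$. The constants $c$ and $C$, and those in $\lesssim$ and $\approx$, may depend on $\gamma$ but not on $\ep$, $\delta$ or time.
\item We write $\jb\xi=\sqrt{1+|\xi|^2}$, $\Lambda=\jb\na$, $f_\alpha=\pa f$, and $\|\cdot\|$ for the $L^2$ norm. For $1<r<\infty$, the norm of $W^{s,r}$ is $\|\Lambda^sf\|_{L^r}$. By the Mikhlin theorem, $\Pp$ and $\Lambda^{-1}\na$ are bounded on these spaces.
\item We define $p\in(6,\infty)$ by $\gamma=\frac32-\frac3p$, let $p'$ be its conjugate exponent, and set $X=W^{8-2\gamma,p}=W^{5+\frac6p,p}$. The Sobolev embeddings give
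\begin{equation}\label{emb}
W^{8,p'}\subset H^{8-\gamma}\subset X\subset W^{5,\infty}.
\end{equation}
\item For a symbol $q(\xi,\eta)$, we set
\[
T_q(f,g)(x)=(2\pi)^{-6}\iint e^{ix\cdot(\xi+\eta)}q(\xi,\eta)\hat f(\xi)\hat g(\eta)\dd\xi\dd\eta .
\]
For vector fields, $q$ is tensor valued and all estimates are understood componentwise.
\item For $\mu,\nu\in\{+,-\}$, we set $\Phi_{\mu\nu}(\xi,\eta)=\jb{\xi+\eta}-\mu\jb\xi-\nu\jb\eta$. We also write $f^+=f$ and $f^-=\bar f$.
\end{itemize}

\section{Preliminary estimates}\label{secprel}

\subsection{Linear estimates}

The classical Klein-Gordon estimate (see \cite{MSW}, and \cite[(5.1)]{GMP} for this form) states that
\begin{equation}\label{KG}
\|e^{-it\Lambda}f\|_{L^p}\lesssim t^{-\gamma}\|f\|_{W^{5\gamma/3,p'}},\qquad t\ge1.
\end{equation}

\begin{lem}\label{disp}
For $t\ge0$, we have $\|e^{t(\ep\Delta-i\Lambda)}f\|_X\lesssim(1+t)^{-\gamma}\|f\|_{W^{8,p'}}$.
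\end{lem}

\begin{proof}
Since $e^{\ep t\Delta}$ is a contraction on $X$, we may take $\ep=0$. For $t\ge1$, use \eqref{KG} and $5\gamma/3\le2\gamma$. For $t\le1$, use \eqref{emb} and the fact that $e^{-it\Lambda}$ is unitary on $H^{8-\gamma}$.
\end{proof}

All our energy estimates rest on one identity.

\begin{lem}\label{identity}
Let $r>0$ and $b$ be a bounded Lipschitz function and vector field, and suppose that
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\pt n+b\cdot\na n+r\div v=F,\\
&\pt\na\psi+\Pp(rv)=\Pp J,\\
&\pt v+b\cdot\na v+\na n-\na\psi=G.
\end{aligned}\right.
\end{equation}
Then
\begin{equation}\label{id}
\begin{aligned}
\ddt\int\big(n^2+|\na\psi|^2+r|v|^2\big)={}&2\int\big(nF+\na\psi\cdot J+rv\cdot G\big)\\
&+\int\Big(n^2\div b+2n\,v\cdot\na r+\big(\pt r+\div(rb)\big)|v|^2\Big).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Multiply the equations by $2n$, $2\na\psi$ and $2rv$, and integrate. The terms $\int rv\cdot\na\psi$ cancel because $\Pp\na\psi=\na\psi$, and $-2\int r\div(nv)=2\int nv\cdot\na r$.
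\end{proof}

By Friedrichs' mollification lemma, \eqref{id} holds as soon as $(n,\na\psi,v)\in C_tL^2$, $v\in L^2_tH^1$, $F,J\in L^2_tL^2$ and $G\in L^2_tH^{-1}$. This covers all the cases below.

\subsection{Bilinear estimates}

The next lemma does not involve $\ep$. It is proved in the appendix.

\begin{lem}\label{bil}
Assume that $|\partial^\beta q|\lesssim_\beta\jb\xi+\jb\eta$ for every multi-index $\beta\in\mathbb N^6$, and let $B=T_{q/\Phi_{\mu\nu}}$. Then
\begin{align}
\|B(f,g)\|_{W^{8,p'}}&\lesssim\|f\|_{H^{11}}\|g\|_{H^{11}},\label{B1}\\
\|B(f,g)\|_{X}&\lesssim\|f\|_{H^{11}}\|g\|_X+\|f\|_X\|g\|_{H^{11}}.\label{B2}
\end{align}
\end{lem}

\section{Proof of Theorem \ref{thmAV}}\label{secAV}

Since $E$ and $w$ are gradients, we have $\na a=\Delta E$ and $w\cdot\na w=\frac12\na|w|^2$. Thus \eqref{AV} is equivalent to
\begin{equation}\label{Ew}
\pt E+\Pp((1+a)w)=\ep\Delta E,\qquad\pt w+\tfrac12\na|w|^2-\Lambda^2E=\ep\Delta w,\qquad a=\div E.
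\end{equation}
In terms of the curl free unknown $Z=w+i\Lambda E$, this reads
\begin{equation}\label{eqZ}
\cK Z=\cN,\qquad\cK=\pt+i\Lambda-\ep\Delta,\qquad\cN=-\Pp\Big(\tfrac12\na|w|^2+i\Lambda(aw)\Big).
\end{equation}
We have $w=\operatorname{Re}Z$, $E=\Lambda^{-1}\operatorname{Im}Z$, $a=\Lambda^{-1}\div\operatorname{Im}Z$ and $\Lambda E=\Lambda^{-1}(E-\na a)$. Hence $Z$ and $U$ have equivalent norms in $W^{s,r}$ for $1<r<\infty$, and so do $\na Z$ and $\na U$. By \eqref{H1} and H\"older's inequality,
\begin{equation}\label{Z0}
\|Z(0)\|_{W^{8,p'}}+\|Z(0)\|_{H^{12}}\lesssim\delta .
\end{equation}

Equation \eqref{eqZ} is semilinear parabolic. The quadratic map $Z\mapsto\cN$ is bounded from $H^{12}$ to $H^{11}$, and $e^{t(\ep\Delta-i\Lambda)}$ gains one derivative at the cost $1+(\ep t)^{-1/2}$. The contraction principle therefore gives a curl free solution $Z\in C([0,T^*),H^{12})$. It is smooth for $t>0$, and its $H^{12}$ norm blows up if $T^*<\infty$. Set
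\[
M(t)=\|Z(t)\|_X,\qquad h(t)=\ep\|\na Z(t)\|_{H^{11}}^2 .
\]
By \eqref{emb}, we have $\|U\|_{W^{5,\infty}}\lesssim M$ and $m\lesssim M+h$. In the next two propositions, we assume that $T<T^*$ and
\begin{equation}\label{boot1}
\sup_{[0,T]}\|a\|_{L^\infty}\le\frac12,\qquad\int_0^TM\dd t\le1.
\end{equation}

\begin{prop}[Energy estimates]\label{propE}
For $0\le t\le T$,
\[
\|Z(t)\|_{H^{12}}^2+\int_0^th\dd\tau\lesssim\delta^2,\qquad h(t)\lesssim\frac{\delta^2\ep}{1+\ep t}.
\]
\end{prop}

\begin{proof}
Let $|\alpha|=l\le12$. Then $U_\alpha$ solves \eqref{lin} with $r=1+a$, $b=w$ and
\begin{gather*}
F=\ep\Delta a_\alpha-[\pa,w]\cdot\na a-[\pa,a]\div w,\\
J=\ep\Delta E_\alpha-[\pa,a]w,\qquad G=\ep\Delta w_\alpha-[\pa,w]\cdot\na w .
\end{gather*}
By \eqref{M1} and \eqref{M2}, the commutators are $O(M\|\na^lU\|)$ in $L^2$. The three Laplacians contribute
\[
-2\ep\int\big(|\na a_\alpha|^2+|\na E_\alpha|^2+r|\na w_\alpha|^2\big)+\ep\int|w_\alpha|^2\Delta a
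\]
to \eqref{id}. The coefficients $\div b$, $\na r$ and $\pt r+\div(rb)=\ep\Delta a$ are $O(M)$ in $L^\infty$. Consequently, the energy
\[
H_l=\sum_{|\alpha|=l}\int\big(a_\alpha^2+|E_\alpha|^2+r|w_\alpha|^2\big)\approx\|\na^lU\|^2
\]
satisfies
\[
\ddt H_l+\ep\sum_{|\alpha|=l}\|\na U_\alpha\|^2\le CMH_l .
\]
Summing over $0\le l\le12$ and applying Gr\"onwall's inequality with \eqref{boot1} gives the first estimate. Summing over $1\le l\le12$ instead gives $h(t)\lesssim h(\tau)$ for $\tau\le t$. Hence
\[
(\ep^{-1}+t)h(t)\lesssim\ep^{-1}h(0)+\int_0^th\dd\tau\lesssim\delta^2.\qedhere
\]
\end{proof}

\begin{prop}[Decay estimates]\label{propD}
If $\delta$ is small enough, then $\int_0^TM\dd t\lesssim\delta$ and $M\lesssim\delta\omega$ on $[0,T]$.
\end{prop}

\begin{proof}
Expressing $a$ and $w$ in terms of $Z^\pm$, we can write
\[
\cN=\Pp\sum_{\mu,\nu}T_{q_{\mu\nu}}(Z^\mu,Z^\nu).
\]
The entries of $q_{\mu\nu}$ are linear combinations of the symbols $\xi_j+\eta_j$ and $\jb{\xi+\eta}\xi_j/\jb\xi$. Lemma \ref{bil} therefore applies to $B_{\mu\nu}=T_{q_{\mu\nu}/(i\Phi_{\mu\nu})}$. Since $\pt Z^\mu=(-i\mu\Lambda+\ep\Delta)Z^\mu+\cN^\mu$, the Leibniz rule gives
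\begin{align*}
\cK B_{\mu\nu}(Z^\mu,Z^\nu)&=T_{q_{\mu\nu}}(Z^\mu,Z^\nu)+S_{\mu\nu},\\
S_{\mu\nu}&=B_{\mu\nu}(\cN^\mu,Z^\nu)+B_{\mu\nu}(Z^\mu,\cN^\nu)-2\ep\sum_{j=1}^3B_{\mu\nu}(\partial_jZ^\mu,\partial_jZ^\nu).
\end{align*}
Thus
\[
Y=Z-\Pp\sum_{\mu,\nu}B_{\mu\nu}(Z^\mu,Z^\nu)\qquad\text{solves}\qquad\cK Y=-\Pp\sum_{\mu,\nu}S_{\mu\nu}.
\]
By \eqref{M1} and Proposition \ref{propE}, we have $\|\cN\|_{H^{11}}\lesssim\|U\|_{L^\infty}\|U\|_{H^{12}}\lesssim\delta M$. Lemma \ref{bil} and \eqref{Z0} now give
\[
\|\cK Y\|_{W^{8,p'}}\lesssim g:=\delta^2M+h,\qquad\|Y(0)\|_{W^{8,p'}}\lesssim\delta,\qquad\|Z-Y\|_X\lesssim\delta M .
\]
For small $\delta$, the last bound implies $M\le2\|Y\|_X$. By Duhamel's formula and Lemma \ref{disp},
\begin{equation}\label{volterra}
M(t)\lesssim\delta(1+t)^{-\gamma}+\int_0^t(1+t-\tau)^{-\gamma}g(\tau)\dd\tau .
\end{equation}

By \eqref{boot1} and Proposition \ref{propE}, we have $\int_0^Tg\lesssim\delta^2$. Since $\gamma>1$, integrating \eqref{volterra} in time gives $\int_0^TM\lesssim\delta$.

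For the pointwise bound, we cut the integral in \eqref{volterra} at $t/2$. Since $h\lesssim\delta^2\omega$, and $\omega(\tau)\lesssim\omega(t)$ for $\tau\ge t/2$, we find
\[
M(t)\lesssim\delta(1+t)^{-\gamma}+\sup_{[t/2,t]}g\lesssim\omega(t)\Big(\delta+\delta^2\sup_{[0,T]}\frac M\omega\Big).
\]
The last supremum is finite, and it is absorbed for small $\delta$.
\end{proof}

The two propositions show that both quantities in \eqref{boot1} are $O(\delta)$. If $\delta$ is small, \eqref{boot1} therefore holds for every $T<T^*$ by continuity. The $H^{12}$ bound then gives $T^*=\infty$. Since $m\lesssim M+h$, Theorem \ref{thmAV} is proved.

\section{Proof of Theorem \ref{thmR}}\label{secR}

Let $U$ be given by Theorem \ref{thmAV}, and let $\bar u=w-\ep\na a$. From \eqref{defm},
\begin{equation}\label{profile}
\|a\|_{W^{5,\infty}}+\|\bar u\|_{W^{4,\infty}}\lesssim m,\qquad\|(a,\bar u)\|_{H^{11}}\lesssim\delta,\qquad\ep\|\na(a,\bar u)\|_{H^{10}}\lesssim(\ep m)^{\frac12}.
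\end{equation}
We first compute the error made by $(1+a,E,\bar u)$ in \eqref{NSP}.

\begin{lem}\label{consistency}
With $\chi=a\div w+\frac\ep2|\na a|^2$, we have
\begin{align*}
\pt E+\Pp((1+a)\bar u)&=-\ep a\na a,\\
\pt\bar u+\bar u\cdot\na\bar u+\na a-E-\ep\cL\bar u&=\ep\na\chi+\ep^2\na\Delta a .
\end{align*}
\end{lem}

\begin{proof}
The first identity follows from \eqref{Ew} and $\Delta E=\na a$. For the second, we apply $-\ep\na$ to the first equation of \eqref{AV} and add the second equation:
\[
\pt\bar u+w\cdot\na w+\na a-E=\ep\cL w+\ep\na\div(aw)-\ep^2\na\Delta a .
\]
It remains to insert $\cL w=\cL\bar u+2\ep\na\Delta a$ and
\[
\bar u\cdot\na\bar u-w\cdot\na w=\tfrac12\na(|\bar u|^2-|w|^2)=\ep\na\big(\tfrac\ep2|\na a|^2-w\cdot\na a\big).\qedhere
\]
\end{proof}

Let $(\rho,\na\phi,u)$ be the maximal solution of \eqref{NSP} given by Lemma \ref{local}. It satisfies $\pt\na\phi+\Pp(\rho u)=0$. Define $R=(n,\na\psi,v)$ by \eqref{split}, so that $\Delta\psi=n$. Lemma \ref{consistency} gives
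\begin{equation}\label{eqR}
\left\{\begin{aligned}
&\pt n+u\cdot\na n+\rho\div v=F,\\
&\pt\na\psi+\Pp(\rho v)=\Pp J,\\
&\pt v+u\cdot\na v+\na n-\na\psi=\ep\rho^{-1}\cL v-\ep^2\na\Delta a+G,\\
&R|_{t=0}=(0,0,\cP u_0+\ep\na\rho_0),
\end{aligned}\right.
\end{equation}
where the first equation is the divergence of the second, and
\begin{gather*}
F=\ep\div(a\na a)-v\cdot\na a-n\div\bar u,\qquad J=\ep a\na a-n\bar u,\\
G=-\ep\na\chi-v\cdot\na\bar u+\ep(\rho^{-1}-1)\cL\bar u .
\end{gather*}
For $|\alpha|\le3$, the derivative $R_\alpha$ satisfies the same three equations, with $\na\Delta a$ replaced by $\na\Delta a_\alpha$ and with the sources
\begin{gather*}
F^\alpha=\pa F-[\pa,u]\cdot\na n-[\pa,\rho]\div v,\qquad J^\alpha=\pa J-[\pa,\rho]v,\\
G^\alpha=\pa G-[\pa,u]\cdot\na v+\ep[\pa,\rho^{-1}]\cL v .
\end{gather*}

For $k=0,1$, we set
\[
A_k=\sum_{k\le|\alpha|\le3}\|R_\alpha\|^2,\qquad D_k=\sum_{k\le|\alpha|\le3}\big(\|n_\alpha\|^2+\|\na v_\alpha\|^2\big).
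\]
The case $k=0$ will give global existence, and the case $k=1$ will give decay. From $\|\na^2\psi\|_{H^2}\approx\|n\|_{H^2}$ and \eqref{S1}, we have
\begin{equation}\label{AD}
A_1+D_1\lesssim D_0,\qquad\|R\|_{W^{1,\infty}}\lesssim A_1^{\frac12},\qquad\|n\|_{L^\infty}\lesssim D_1^{\frac12}.
\end{equation}
In the next two lemmas, we work on a time interval on which
\begin{equation}\label{boot2}
A_0\le\ep^2,\qquad\tfrac12\le\rho\le2 .
\end{equation}
In particular, $\|(\rho-1,u)\|_{H^3}\lesssim1$ on this interval.

\begin{lem}\label{sources}
For $|\alpha|\le3$, we have $\|(F^\alpha,J^\alpha,G^\alpha)\|\lesssim\ep m+(A_1+\ep m)^{\frac12}D_1^{\frac12}$.
\end{lem}

\begin{proof}
Consider first $F$, $J$ and $G$. By \eqref{profile} and the Leibniz rule, all their terms except the last term of $G$ are bounded in $H^3$ by
\[
Cm\big(\|R\|_{H^3}+\ep\|U\|_{H^5}\big)\lesssim\ep m .
\]
For the last term of $G$, we use \eqref{M1}, \eqref{M3}, \eqref{profile} and \eqref{AD}:
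\[
\ep\|(\rho^{-1}-1)\cL\bar u\|_{H^3}\lesssim\ep\|a+n\|_{L^\infty}\|\cL\bar u\|_{H^3}+\ep\|\cL\bar u\|_{L^\infty}\|\rho-1\|_{H^3}\lesssim\ep m+(\ep m)^{\frac12}D_1^{\frac12}.
\]

In the commutators with $u=\bar u+v$ and $\rho=1+a+n$, the contributions of $\bar u$ and $a$ are bounded by $Cm\|R\|_{H^3}\lesssim\ep m$. By \eqref{S2}, those of $v$ and $n$ are bounded by
\[
C\|\na v\|_{H^2}\big(\|\na n\|_{H^2}+\|\na^2v\|_{H^1}\big)\lesssim A_1^{\frac12}D_1^{\frac12}.
\]
Finally, \eqref{S2}, \eqref{M3} and \eqref{profile} give
\[
\ep\|[\pa,\rho^{-1}]\cL v\|\lesssim\ep\|\na(a+n)\|_{H^2}\|\na^3v\|_{H^1}\lesssim(\ep m+A_1)^{\frac12}D_1^{\frac12}.\qedhere
\]
\end{proof}

\begin{lem}\label{lyap}
For $k=0,1$, there is a functional $\cE_k\approx A_k$ such that
\begin{equation}\label{ineq}
\ddt\cE_k+c\ep D_k\le C\ep^{-1}A_1A_k+C\ep^2m .
\end{equation}
\end{lem}

\begin{proof}
Set $Q=\ep^2m+(A_1A_k+\ep^3m)^{\frac12}D_k^{\frac12}$. Since $A_k\le\ep^2$ and $D_1\le D_k$, Lemma \ref{sources} gives
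\begin{equation}\label{srcQ}
\|(F^\alpha,J^\alpha,G^\alpha)\|\,A_k^{\frac12}\lesssim Q .
\end{equation}

We apply \eqref{id} to $R_\alpha$ for $k\le|\alpha|\le3$, with $r=\rho$ and $b=u$. The sources contribute $O(Q)$ by \eqref{srcQ}. The viscous term contributes $2\ep\int v_\alpha\cdot\cL v_\alpha\le-2\ep\|\na v_\alpha\|^2$. Since $\pt\rho+\div(\rho u)=0$, the last integral in \eqref{id} is bounded by
\[
C\|\na(\rho,u)\|_{L^\infty}\|n_\alpha\|A_k^{\frac12}\lesssim(m+A_1^{\frac12})\|n_\alpha\|A_k^{\frac12}\lesssim Q .
\]
For the linear error, we integrate by parts. Using \eqref{profile} and $\|v_\alpha\cdot\na\rho\|\le\|v_\alpha\|_{L^6}\|\na\rho\|_{L^3}\lesssim\|\na v_\alpha\|$, we get
\[
\ep^2\Big|\int\rho v_\alpha\cdot\na\Delta a_\alpha\Big|\le\ep^2\|\Delta a_\alpha\|\,\|\div(\rho v_\alpha)\|\lesssim(\ep^3m)^{\frac12}D_k^{\frac12}\le Q .
\]
Altogether,
\begin{equation}\label{en1}
\ddt\sum_{k\le|\alpha|\le3}\int\big(n_\alpha^2+|\na\psi_\alpha|^2+\rho|v_\alpha|^2\big)+2\ep\sum_{k\le|\alpha|\le3}\|\na v_\alpha\|^2\le CQ .
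\end{equation}

To obtain damping for $n$, let $k\le|\alpha|\le2$. The first and third equations for $R_\alpha$, together with $\int\na\psi_\alpha\cdot\na n_\alpha=-\|n_\alpha\|^2$, give
\begin{align*}
\ddt\int v_\alpha\cdot\na n_\alpha+\|n_\alpha\|^2+\|\na n_\alpha\|^2
={}&\int\Big((\ep\rho^{-1}\cL v_\alpha-u\cdot\na v_\alpha)\cdot\na n_\alpha+(u\cdot\na n_\alpha+\rho\div v_\alpha)\div v_\alpha\Big)\\
&+\int\Big((G^\alpha-\ep^2\na\Delta a_\alpha)\cdot\na n_\alpha-F^\alpha\div v_\alpha\Big).
\end{align*}
The first integral on the right is at most $\frac12\|\na n_\alpha\|^2+C\|\na v_\alpha\|_{H^1}^2$. The second is $O(Q)$ by \eqref{srcQ} and \eqref{profile}. Hence
\begin{equation}\label{en2}
\ddt\sum_{k\le|\alpha|\le2}\int v_\alpha\cdot\na n_\alpha+\frac12\sum_{k\le|\alpha|\le3}\|n_\alpha\|^2\le C\sum_{k\le|\alpha|\le3}\|\na v_\alpha\|^2+CQ .
\end{equation}

We now define
\[
\cE_k=\sum_{k\le|\alpha|\le3}\int\big(n_\alpha^2+|\na\psi_\alpha|^2+\rho|v_\alpha|^2\big)+\kappa\ep\sum_{k\le|\alpha|\le2}\int v_\alpha\cdot\na n_\alpha .
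\]
If the constant $\kappa>0$ is small enough, then $\cE_k\approx A_k$, and \eqref{en1} and \eqref{en2} give
\[
\ddt\cE_k+\frac\kappa2\ep D_k\le CQ .
\]
By Young's inequality, $CQ\le\frac\kappa4\ep D_k+C'(\ep^{-1}A_1A_k+\ep^2m)$, which proves \eqref{ineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmR}]
\emph{Step 1: global existence.} Suppose that $A_0\le\theta\ep^2$ on $[0,T]$, where $\theta>0$ is a small constant. If $\theta$ and $\delta$ are small, then \eqref{boot2} holds. Since $A_1\lesssim D_0$, we may also fix $\theta$ so that $C\ep^{-1}A_1A_0\le\frac c2\ep D_0$ in \eqref{ineq} with $k=0$.

By \eqref{H1} and \eqref{H2}, we have $A_0(0)\lesssim\delta^2\ep^2$. By Theorem \ref{thmAV}, we have $\int_0^\infty m\lesssim\delta$. Integrating \eqref{ineq} therefore gives
\begin{equation}\label{global}
A_0(t)+\ep\int_0^tD_0\dd\tau\lesssim\delta\ep^2,\qquad0\le t\le T .
\end{equation}
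If $\delta$ is small compared with $\theta$, this improves the assumption on $A_0$. By continuity, \eqref{boot2} and \eqref{global} hold as long as the solution exists. The solution is then global by Lemma \ref{local}.

\smallskip
\emph{Step 2: decay.} For $\ep t\le4$, the decay estimate is contained in \eqref{global}. Let $\ep t\ge4$ and $\ell=(t/\ep)^{\frac12}$, so that $\ell\le t/2$. By \eqref{AD} and \eqref{global},
\begin{equation}\label{intA1}
\int_0^\infty A_1\dd\tau\lesssim\delta\ep .
\end{equation}
The coefficient $\ep^{-1}A_1$ in \eqref{ineq} thus has a bounded time integral. Moreover, $m(\tau)\lesssim\delta\omega(\tau)\lesssim\delta/(1+\tau)$. Gr\"onwall's inequality for $k=1$ gives
\[
A_1(t)\lesssim A_1(\tau)+\ep^2\int_\tau^tm\lesssim A_1(\tau)+\frac{\delta\ep^2\ell}t,\qquad t-\ell\le\tau\le t .
\]
Averaging over $\tau\in[t-\ell,t]$ and using \eqref{intA1} again, we conclude that
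\[
A_1(t)\lesssim\frac{\delta\ep}\ell+\frac{\delta\ep^2\ell}t=2\delta\ep^2(\ep t)^{-\frac12}.\qedhere
\]
\end{proof}

\section{Appendix}

\subsection{Classical facts}

We use Moser's inequalities (see \cite[Chapter 2]{Majda}). For $|\alpha|=l\ge1$,
\begin{align}
\|\pa(fg)\|&\lesssim\|f\|_{L^\infty}\|\na^lg\|+\|g\|_{L^\infty}\|\na^lf\|,\label{M1}\\
\|[\pa,f]\na g\|&\lesssim\|\na f\|_{L^\infty}\|\na^lg\|+\|\na g\|_{L^\infty}\|\na^lf\|,\label{M2}\\
\|\pa(\rho^{-1})\|&\lesssim\|\na^l\rho\|\qquad\text{if }\tfrac12\le\rho\le2.\label{M3}
\end{align}
For $g\in H^2(\mathbb R^3)$ and $|\alpha|\le3$, we also have
\begin{align}
\|g\|_{L^\infty}&\lesssim\|\na g\|_{H^1},\label{S1}\\
\|[\pa,f]g\|&\lesssim\|\na f\|_{H^2}\|\na g\|_{H^1}.\label{S2}
\end{align}
The first is a Sobolev inequality. For the second, expand the commutator into terms $\partial^\beta f\,\partial^{\alpha-\beta}g$ with $\beta\ne0$. Estimate them in $L^2\times L^\infty$, $L^4\times L^4$ or $L^\infty\times L^2$, according as $g$ carries $0$, $1$ or $2$ derivatives.

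\begin{lem}[Local theory at fixed viscosity]\label{local}
Let $\ep>0$, $(\rho_0-1,\na\phi_0,u_0)\in H^3$ and $\inf\rho_0>0$. Then \eqref{NSP} has a solution with
\[
(\rho-1,\na\phi,u)\in C([0,T],H^3),\qquad\na u\in L^2([0,T],H^3),
\]
where $T>0$ depends only on $\ep$, on a bound for the $H^3$ norm of the data and on a lower bound for $\rho_0$. Solutions are unique in $C([0,T],H^3)$.
\end{lem}

\begin{proof}
Existence is classical and follows from the iteration of \cite{MN}. The field is determined by $\pt\na\phi=-\Pp(\rho u)$ and only adds a term of order zero.

For uniqueness, let $(\rho',\na\phi',u')$ be a second solution. Both densities stay bounded away from zero by the continuity equation. The difference $(n,\na\psi,v)=(\rho-\rho',\na\phi-\na\phi',u-u')$ solves \eqref{lin} with $r=\rho$, $b=u$ and
\[
F=-v\cdot\na\rho'-n\div u',\qquad J=-nu',\qquad G=\ep\rho^{-1}\cL v-v\cdot\na u'-\frac{\ep n}{\rho\rho'}\cL u'.
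\]
In \eqref{id}, the last term of $G$ contributes at most $C\ep\|n\|\|\cL u'\|_{L^3}\|\na v\|$, which is handled by the dissipation and Young's inequality. Gr\"onwall's inequality then shows that the difference vanishes.
\end{proof}

\subsection{Proof of the bilinear estimate}

Write $K=\max\{\jb\xi,\jb\eta\}$ and $k=\min\{\jb\xi,\jb\eta\}$.

\begin{lem}\label{phase}
The phase $\Phi_{\mu\nu}$ does not vanish, and $|\partial^\beta(1/\Phi_{\mu\nu})|\lesssim_\beta k$ for all $\beta\in\mathbb N^6$.
\end{lem}

\begin{proof}
Let
\[
f_1=\jb{\xi+\eta}+\mu\jb\xi+\nu\jb\eta,\qquad f_2=1-2\xi\cdot\eta-2\mu\nu\jb\xi\jb\eta .
\]
Then $\Phi_{\mu\nu}f_1=2\xi\cdot\eta-1-2\mu\nu\jb\xi\jb\eta$, and hence
\[
\Phi_{\mu\nu}f_1f_2=4\jb\xi^2\jb\eta^2-(2\xi\cdot\eta-1)^2=3+2|\xi|^2+2|\eta|^2+2|\xi+\eta|^2+4|\xi\times\eta|^2=:\Pi .
\]
We have $\Pi\gtrsim K^2$. Moreover, $\Pi$ is a sum of squares of polynomials of degree at most two, whose derivatives of positive order are $O(K)$. These polynomials and all their derivatives are therefore $O(\Pi^{1/2})$. It follows that $|\partial^\beta\Pi|\lesssim\Pi$, and then that $|\partial^\beta(1/\Pi)|\lesssim1/\Pi\lesssim K^{-2}$. Since $|\partial^\beta f_1|\lesssim K$ and $|\partial^\beta f_2|\lesssim Kk$, the formula $1/\Phi_{\mu\nu}=f_1f_2/\Pi$ gives the result.
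\end{proof}

\begin{proof}[Proof of Lemma \ref{bil}]
The weight $W=\jb\xi^{11}\jb\eta^4+\jb\xi^4\jb\eta^{11}$ satisfies $W\approx K^{11}k^4$ and $|\partial^\beta W|\lesssim W$. With $\sigma=\jb{\xi+\eta}^8q/(\Phi_{\mu\nu}W)$, we have
\[
\Lambda^8B(f,g)=T_\sigma(\Lambda^{11}f,\Lambda^4g)+T_\sigma(\Lambda^4f,\Lambda^{11}g).
\]
By Lemma \ref{phase},
\[
|\partial^\beta\sigma|\lesssim\frac{K^9k}{K^{11}k^4}\le\jb\xi^{-2}\jb\eta^{-2}.
\]
Thus $\sigma\in H^4(\mathbb R^6)$, and its inverse Fourier transform $\check\sigma$ belongs to $L^1(\mathbb R^6)$ by the Cauchy-Schwarz inequality. Since
\[
T_\sigma(f,g)(x)=\iint\check\sigma(y,z)f(x-y)g(x-z)\dd y\dd z,
\]
the inequalities of Minkowski and H\"older give, for $\frac1r=\frac12+\frac1s$,
\[
\|\Lambda^8B(f,g)\|_{L^r}\lesssim\|f\|_{H^{11}}\|\Lambda^4g\|_{L^s}+\|\Lambda^4f\|_{L^s}\|g\|_{H^{11}} .
\]
For $r=p'$, we have $2<s<3$, and \eqref{B1} follows from $H^7\subset L^s$. For $r=2$, we have $s=\infty$, and \eqref{B2} follows from $H^8\subset X\subset W^{4,\infty}$.
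\end{proof}

\end{document}
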